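\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\lsa}{\lessapprox}
\DeclareMathOperator{\dist}{dist}

\title{A self-interacting network beyond mean field,\\ limit shape and local structure}
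\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a planar network of filaments which grow in straight lines at unit speed, branch at random angles at their tips and along their length, and stop when they touch the network. The filaments have no thickness and no mean-field limit is taken. We prove that the colony grown from one tip fills a disc of radius $t-o(t)$, that its length density has a conical profile, and that its total length and its number of loops are almost surely equivalent to deterministic multiples of $t^3$ and $t^4$. At scale $1/t$ the network converges to a stationary random tessellation. For the sine law of branching angles this is the STIT tessellation, and the constants are explicit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many living networks are built by a few local rules. The mycelium of a fungus, the vessels that feed a tumour and the ducts of a gland extend at their tips, multiply by branching, and stop growing where a tip runs into the network \cite{Dikec,CF,Hannezo,Lucas}. Experiments record global quantities: the extent of the colony, its total length, its number of nodes, the sizes of the regions enclosed by the filaments. One would like to deduce these from the local rules. The obstacle is the last rule, called fusion or anastomosis, through which every tip interacts with the whole past of the system.

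Catellier, D'Angelo and Ricci \cite{CDR} gave the filaments a positive thickness, replaced contact by a killing rate, and sent the number of initial tips to infinity. They obtained a kinetic equation on bounded time intervals. Here we keep the contact rule as it is, start from a single tip, and send time to infinity.

The model is planar. The tip number $i$ is born at time $s_i$ at a point $p_i$ with a direction $\theta_i$, and moves according to
\[
X^i_t=p_i+(t-s_i)e_{\theta_i},\qquad t\in[s_i,\tau_i],\qquad e_\theta=(\cos\theta,\sin\theta).
\]
The network is the set of visited points, and a tip stops as soon as it meets this set:
\begin{equation}\label{eq:model}
\Gamma_t=\bigcup_i\big\{X^i_s: s_i\le s\le t\wedge\tau_i\big\},\qquad
\tau_i=\inf\Big\{t>s_i: X^i_t\in\bigcup_{s<t}\Gamma_s\Big\}.
\end{equation}
New tips are created by the two mechanisms of \cite{CDR}: at rate $\alpha\ge0$ at each active tip, and at rate $\beta>0$ per unit length of the network. The branching angles are random, for instance uniform.

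Our first result describes the colony at the macroscopic scale.

\begin{theorem*}[Theorems \ref{thm:shape} and \ref{thm:growth}]
Almost surely, for all large $t$, the network is contained in the disc of radius $t$ and encloses the disc of radius $t-t^{9/10}$. Its length per unit area is asymptotically $\beta\kappa\,(t-|x|)_+$, and
\[
\text{total length}\sim\frac{\pi}{3}\,\beta\kappa\,t^3,\qquad
\text{number of loops}\sim\frac{\pi}{12}\,\beta^2\kappa\,t^4 .
\]
The constant $\kappa\in(0,\infty)$ depends only on the law of the angle of network-branching.
\end{theorem*}

The second result describes the geometry of the mesh, which a mean-field equation does not see.

\begin{theorem*}[Theorem \ref{thm:local}]
Seen from a typical point $x$ of the colony and magnified by the factor $t-|x|$, the network converges to a stationary isotropic tessellation $Y_1$. If the angle of network-branching has density $|\sin\varphi|/4$, then $Y_1$ is the STIT tessellation of Nagel and Weiss \cite{NW} and $\kappa=\pi/2$.
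\end{theorem*}

Earlier rigorous work on such networks mostly removes or softens the contact rule. Without fusion the filaments form a branching process and grow exponentially \cite{TBV}. With a mollified interaction one has the large population limits of \cite{CF,CDR,Kuwata}. The closest result with true fusion is due to Bansaye, Raoul and Toma\v{s}evi\'c \cite{BRT}. In their model only the tips branch, always at a right angle and always to the same side. This makes the network a branching process of rectangles, for which they prove a law of large numbers with an explicit limit. With random angles no such description is available, and to our knowledge neither the shape nor the order of growth was known. In the Gilbert tessellation \cite{SS} segments also stop on contact, but their seeds are given in advance and are not produced by the network.

Our process is not monotone: an extra filament may stop a tip and thereby free another one. The usual subadditive proof of a shape theorem is therefore unavailable. For other non-monotone systems, shape theorems have been obtained in dimension one \cite{BCC}, or up to an error that vanishes at large density \cite{MP}.

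We stress the scope of the results. Compared with \cite{CDR}, the interaction is singular but the motion is simpler: the speed is constant, and there is no velocity noise and no nutrient field. The proofs use this, and the Langevin dynamics with true fusion remains open. They also use $\beta>0$, so the model of \cite{BRT} is not a special case of ours.

\subsection{Difficulties}

The first problem is to bound the size of the network. Gr\"onwall's lemma ignores fusion and gives an exponential bound. Tips moving side by side, or leaving their parent at a grazing angle, can avoid fusion for a long time, so the local density gives no lower bound on the death rate. We use only the fact that filaments do not cross. Lemma \ref{lem:compress} shows that, among $n$ filaments born in a square of side $h$, at most about $\sqrt n$ reach length $3h$, even though each birthplace depends on the earlier directions. The proof encodes the long filaments by a small subfamily, in the spirit of sample compression \cite{LW}. Up to logarithms, the total length $L_T$ and the number of filaments $n_T$ then satisfy
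\[
L_T\lesssim T\sqrt{n_T},\qquad n_T\lesssim T L_T,
\]
which gives the correct exponents.

The second problem is to prove that something grows, when any given tip may be blocked. The key remark is that a tip cannot influence its own fate. The consequences of its birth spread at speed at most one, and the tip travels on the edge of that cone. Together with the Mecke formula this gives a crossing estimate which holds whatever the current configuration (Lemma \ref{lem:cross}). To obtain the speed of the front we add a second remark: a tip which is setting a new record of proximity to a target cannot be stopped, and can only be overtaken by a tip that is better aimed.

Behind the front the faces become so small that they are cut almost instantaneously. This leads to a cell division process in the sense of Cowan \cite{Cowan}. Except for STIT, such processes are in general not spatially consistent \cite{NB}. Whole-space versions have been constructed under other assumptions in \cite{ST,GST,MN23}. We need a polynomial bound on the influence of the boundary, and we prove it by adapting the encapsulation idea of Mart\'inez and Nagel \cite{MN14}.

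Section \ref{sec:model} constructs the model and Section \ref{sec:results} states the results. Section \ref{sec:apriori} contains the upper bounds and Section \ref{sec:cross} the crossing estimate. The shape theorem is proved in Section \ref{sec:front}. Section \ref{sec:ideal} studies the cell division process, and Section \ref{sec:limit} compares it with the network. Two appendices recall standard facts.

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the parameters of the model and on the test functions. When a large time horizon $T$ is fixed, $a\lsa b$ means $a\le C(\log T)^Cb$. An event holds \emph{with overwhelming probability} if its complement has probability $O(T^{-K})$ for every $K$, uniformly in the other parameters. Polynomially many such events can be intersected.

\section{Rigorous description of the model}\label{sec:model}

The model has the following components.
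\begin{itemize}
\item \emph{Tips.} At time $0$ there is one tip, at the origin. We choose the axes so that its direction is $\pi/4$. The tip $i$ is \emph{active} during $[s_i,\tau_i)$. The oriented segment that it traces is its \emph{filament}.
\item \emph{Tip-branching.} Each active tip gives birth at rate $\alpha$ to a new tip at its position, and goes on. The angle between the two directions has density $g_0$.
\item \emph{Network-branching.} Each element of length $\dd r$ of a filament gives birth to a new tip at rate $\beta\dd r$. The angle between the filament and the new direction has density $g$.
\item \emph{Fusion.} Tips stop according to \eqref{eq:model}.
\end{itemize}
The following assumption is in force throughout.

\begin{hypothesis}\label{hyp}
We have $\alpha\ge0$ and $\beta>0$. The probability densities $g_0$ and $g$ on $\RR/2\pi\ZZ$ are bounded, and there is $b>0$ such that $\beta g(\varphi)\ge b|\sin\varphi|$ for all $\varphi$.
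\end{hypothesis}

No symmetry of $g$ is required, so branches may lean forward.

To construct the process, we start from the \emph{free system}, in which tips never stop. A tip born at $(s_u,p_u)$ with direction $\theta_u$ has children at the points $p_u+re_{\theta_u}$, $r>0$, with directions $\theta_u+\varphi$. They are given by two independent Poisson processes. The first has intensity $\alpha g_0(\varphi)\dd r\dd\varphi$, and the birth time is $s_u+r$. The second has intensity $\beta g(\varphi)\dd r\dd\varphi\dd s$, with birth time $s>s_u+r$. Different tips reproduce independently. The mean number $m(t)$ of tips born by time $t$ solves
\[
m(t)=1+\int_0^t\big(\alpha+\beta(t-s)\big)m(s)\dd s
\]
and is finite. We denote by $(\cF_t)$ the filtration of the free system. The network is obtained by going through births and crossings in chronological order. Tips are stopped according to \eqref{eq:model}, and a child is discarded, with its descendants, if its parent did not reach its birthplace. The oriented filaments and the active tips form a strong Markov process.

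A birthplace has a density along the parent filament, and a direction has a density given the past and the birthplace. Hence, almost surely:
\begin{itemize}
\item two tips of the free system are never at the same place at the same time, except for a parent and its child at the instant of a tip-branching;
\item among the lines supporting the filaments, no two are parallel, no three are concurrent, and only the first contains the origin.
\end{itemize}
Indeed each coincidence requires a birthplace or a direction to take one of finitely many values. In particular filaments do not cross. An endpoint of a filament is the origin, an active tip, or a T-junction on another filament.

The set $\Gamma_t$ is connected and contained in the closed disc of radius $t$, so the first tip never stops. A \emph{face} is a connected component of $\RR^2\setminus\Gamma_t$. Each fusion creates one loop, that is, one more bounded face. We call $t-|x|$ the \emph{age} of the space-time point $(t,x)$. It does not decrease along the path of a tip. Consequently a child is born at an age at least equal to the age at which its parent was born.

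\section{Limit tessellation and precise results}\label{sec:results}

\subsection{Notation}
We write $B(x,r)$ for an open disc, $\DD=B(0,1)$, $|U|$ for area and $\cL$ for length. Let $L_t=\cL(\Gamma_t)$, let $n_t$ be the number of filaments and $H_t$ the number of bounded faces at time $t$.

A \emph{pattern} is a locally finite union $A$ of closed segments which do not cross. Let $N_r(A)$ be the number of maximal segments of $A\cap B(0,r)$. A \emph{local observable} is a measurable function $F$ on patterns such that, for some $r$, the value $F(A)$ depends only on $A\cap B(0,r)$ and $|F(A)|\lesssim 1+N_r(A)$.

\subsection{The cell division process}
A \emph{cell} is a bounded open convex polygon whose sides are oriented. A cell $P$ is cut at rate $\beta g(\varphi)\dd r\dd\varphi$, where $r$ runs along $\partial P$ and $\varphi$ runs over the angles with the side that point into $P$. The cut is the whole chord with this starting point and this direction. It appears instantaneously and is oriented away from its starting point. The two new cells then evolve independently by the same rule. Let $Y^P_t$ be the union of the chords drawn by time $t$. Since rates are proportional to lengths,
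\begin{equation}\label{eq:scaling}
(Y^{\lambda P}_t)_{t\ge0}\overset{d}{=}(\lambda Y^P_{\lambda t})_{t\ge0},\qquad\lambda>0 .
\end{equation}

\begin{proposition}\label{prop:ideal}
There are $\gamma_0>0$ and a process of patterns $(Y_t)_{t\ge 0}$ with the following property. For $0<r\le R$ and every cell $P\supset B(0,R)$, the total variation distance between the laws of $(Y^P_t\cap B(0,r))_{t\ge0}$ and $(Y_t\cap B(0,r))_{t\ge0}$ is $\lesssim(r/R)^{\gamma_0}$. The set $Y_1$ is a stationary isotropic tessellation with bounded convex cells, $N_r(Y_1)$ has finite moments of all orders, and $Y_t\overset d=t^{-1}Y_1$ for $t>0$.
\end{proposition}

The proof is in Section \ref{sec:ideal}. We denote by $\beta\kappa$ the mean length of $Y_1$ per unit area. Then $\kappa\in(0,\infty)$, and by scaling $\kappa$ depends only on $g$.

\begin{remark}
If $g(\varphi)=|\sin\varphi|/4$, then by \eqref{eq:lines} each cell is cut at rate $(\beta/4)\dd\ell$, where $\dd\ell$ is the invariant measure on oriented lines. This is the definition of the isotropic STIT process \cite{NW}. Length is then added to a cell $P$ at mean rate $(\beta/4)\,2\pi|P|$, so that $\kappa=\pi/2$.
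\end{remark}

\subsection{Main theorems}

\begin{theorem}[Limit shape]\label{thm:shape}
There is $C$ such that, almost surely, for all large $t$, every face of $\Gamma_t$ that contains a point $x$ with $|x|\le t-t^{9/10}$ has diameter at most
\[
C\,\frac{\log^2t}{t-|x|}.
\]
In particular the complement of the unbounded face lies between the closed discs of radii $t-t^{9/10}$ and $t$ centred at the origin.
\end{theorem}

\begin{theorem}[Local limit]\label{thm:local}
There is $\gamma\in(0,1)$ such that, for every local observable $F$ and every Lipschitz function $f$,
\[
\PP\bigg(\Big|\int_\DD f(x)\Big[F\big(t(\Gamma_t-tx)\big)-\EE F\big(Y_{1-|x|}\big)\Big]\dd x\Big|>t^{-\gamma}\bigg)=O(t^{-2}).
\]
\end{theorem}

\begin{theorem}[Growth laws]\label{thm:growth}
The following hold as $t\to\infty$.
\begin{enumerate}[\rm(i)]
\item For every Lipschitz function $f$, almost surely,
\[
\frac1{t^3}\int_{\Gamma_t}f(y/t)\,\cL(\dd y)=\beta\kappa\int_\DD f(x)(1-|x|)\dd x+O(t^{-\gamma}).
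\]
In particular $L_t=\frac\pi3\beta\kappa t^3+O(t^{3-\gamma})$.
\item Almost surely, $n_t\sim H_t\sim\frac{\pi}{12}\beta^2\kappa t^4$.
\item Choose a bounded face $P$ of $\Gamma_t$ uniformly and let $c(P)$ be its centroid. The conditional law given $\Gamma_t$ of
\[
\Big(c(P)/t,\ (t-|c(P)|)\big(\overline P-c(P)\big)\Big)
\]
converges weakly in probability, for the Hausdorff distance on the second coordinate. In the limit the two coordinates are independent. The first has density $\frac6\pi(1-|x|)^2$ on $\DD$, and the second is the typical cell of $Y_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $L_t$ is the time integral of the number of active tips, this number is $\pi\beta\kappa t^2$ in a time-averaged sense. None of the limits depends on $\alpha$ or $g_0$: fusion cancels the effect of tip-branching at leading order.
\end{remark}

\section{A priori estimates on the microscopic model}\label{sec:apriori}

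We fix a large $T$ and set
\[
n_*=\lfloor T^5\rfloor,\qquad\eta=T^{-40}.
\]
The length of a filament means its length at time $T$. For $h$ a power of two, an \emph{$h$-square} is a half-open square of the grid $h\ZZ^2$. In the next two lemmas we consider only the first $n_*$ filaments born by time $T$, and all of them if there are fewer.

\subsection{General position}

\begin{lemma}\label{lem:general}
With probability $1-O(T^{-4})$:
\begin{enumerate}
\item[\rm(G1)] the supporting lines make angles at least $\eta$ with each other;
\item[\rm(G2)] no supporting line passes within $\eta$ of the intersection of two older ones;
\item[\rm(G3)] any two birthplaces differ by at least $\eta$ in each coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=\sqrt\eta$. The directions have bounded conditional densities. So, outside an event of probability $\lesssim n_*^2\zeta$, the lines make angles at least $\zeta$ with each other and with the axes. We stop the process when this fails.

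Call a point forbidden if it is within $\zeta$ of the intersection of two existing lines, or if one of its coordinates is within $\eta$ of the same coordinate of an existing birthplace. The forbidden set increases with time. It meets the lines in a set of length $\lesssim n_*^3\zeta+n_*^2\eta/\zeta$. The expected number of births at forbidden points is therefore $\lesssim(\alpha+\beta T)n_*^3\zeta\lesssim T^{-4}$.

Finally, if a birthplace is at distance at least $\zeta$ from a given point, the new line passes within $\eta$ of that point with conditional probability $\lesssim\eta/\zeta$. There are at most $n_*^3$ such events to exclude.
\end{proof}

\subsection{Few filaments are long}
For an integer $a\in[1,T+1]$, let $J_a$ be the family of filaments born at age at most $a$. Whether a filament belongs to $J_a$ is known before its direction is drawn.

\begin{lemma}\label{lem:compress}
Let $Q$ be an $h$-square with $T^{-5}\le h\le T$. Let $n$ be the number of filaments of $J_a$ born in $Q$, and $k$ the number of those whose length is at least $3h$. With overwhelming probability, either {\rm(G3)} fails or $k\lesssim\sqrt n\log^2T$.
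\end{lemma}

\begin{proof}
We discard the first filament, whose direction is not random, and translate $Q$ to $[0,h)^2$. We treat the filaments with direction in $[-\pi/4,\pi/4]$; the three other quadrants are treated in the same way. Call such a filament \emph{long} if it is counted in $k$. A long filament goes beyond the vertical line of abscissa $2h$, which it meets at a height in $[-2h,3h]$.

Fix an integer $m\in[1,n_*]$ and divide this range of heights into $m$ bins of length $5h/m$. We count the long filaments that pass through even bins. The odd bins are handled identically.

\emph{Step 1: markers.} Assume (G3). In each even bin that is used, call \emph{marker} the long filament whose birthplace is leftmost. Let $i$ be a long filament of an even bin which is not a marker, and let $x$ be the abscissa of $p_i$. A marker is \emph{present} if it is born to the left of $x$. The marker of the bin of $i$ is present.

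Filaments do not cross. Hence, at abscissa $x$, the present markers are in the order of their bins. Those of higher bins than that of $i$ are weakly above $p_i$, and those of lower bins are weakly below. The vertical gap between two present markers is an affine function of the abscissa. It is nonnegative at $x-\eta$ by (G3), and at least $5h/m$ at $2h$. So it is at least $\eta/n_*$ at $x$.

\emph{Step 2: rounding.} Describe each marker by the abscissa of its birthplace, its slope, and the height of its line at abscissa $0$. Round these three numbers to multiples of $\eta^2$. By (G3) this does not change the set of present markers. It changes their heights at $x$ by at most $(1+T)\eta^2$, which is much smaller than $\eta/n_*$. Thus their order is preserved, and at most one of them changes its position relative to $p_i$. After rounding, the marker of the bin of $i$ is therefore one of the two nearest present markers above $p_i$ or one of the two nearest below.

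\emph{Step 3: union bound.} A \emph{dictionary} assigns to each bin either nothing or a rounded triple. There are at most $T^{Cm}$ dictionaries. By the rule of Step 2, a fixed dictionary associates at most four bins with each point of $Q$, ties being broken arbitrarily. Say that a birth of $J_a$ in $Q$ is a \emph{hit} if the half-line of its motion passes through one of the bins associated with its birthplace. The birthplace is at distance at least $h$ from the bins. So, given the past and the birthplace, a hit has probability at most $C/m$. By \eqref{eq:expo},
\[
\PP\big(\text{number of hits}>2Cn/m+m\log^2T\big)\le e^{-m\log^2T}.
\]
We sum this over dictionaries and over $m$. With overwhelming probability the bound on the number of hits holds for all of them at once.

For the dictionary formed by the actual markers, every long filament of an even bin is a marker or a hit. Hence $k\lesssim n/m+m\log^2T$ for every $m$. If $n\geq1$ we take $m=\lceil\sqrt n\,\rceil$.
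\end{proof}

\subsection{Bounds on length and on the number of filaments}

\begin{proposition}\label{prop:apriori}
With probability $1-O(T^{-4})$ we have $n_T<n_*$, properties {\rm(G1)--(G3)} hold, and so do the following bounds.
\begin{enumerate}[\rm(a)]
\item For $1\le a\le T$, the filaments born at age at most $a$ have total length $\lsa T^2a$, and their number is $\lsa T^2a^2$. In particular $L_T\lsa T^3$ and $n_T\lsa T^4$.
\item Let $U$ be any union of $\delta$-squares, $1/T\le\delta\le1$, and let $n(U)$ be the number of filaments born in $U$. Those of length at most $\delta$ have total length $\lsa1+\sqrt{|U|\,n(U)}$. Moreover
\[
n(U)\lsa T\cL(\Gamma_T\cap U)+|U|/\delta^2 .
\]
\item For every $\delta$-square $Q$ with $1/T\le\delta\le1$, we have $\cL(\Gamma_T\cap Q)\lsa\delta T^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:general}, and Lemma \ref{lem:compress} for all $a$, $h$ and all squares that meet $\overline B(0,T)$. Consider the filaments of $J_a$ born in a given collection of $q$ squares of side $h$, and suppose there are $n$ of them. By the Cauchy--Schwarz inequality,
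\begin{equation}\label{eq:CS}
\text{the number of those with length in $[3h,6h)$ is }\lsa\sqrt{qn}.
\end{equation}
There are $O(\log T)$ values of $h$. The filaments shorter than $6T^{-5}$ have total length at most $6$.

Let $\ell_a$ be the total length of $J_a$ and $\nu_a$ its cardinality. Taking $q\lesssim T^2/h^2$ in \eqref{eq:CS} gives $\ell_a\lsa T\sqrt{\nu_a}$. The parent of a member of $J_a$ belongs to $J_a$, and a point of the network has age at most $a$ for a time at most $a$. So the compensator of $\nu_a$ is at most $(\alpha+\beta a)\ell_a$, and \eqref{eq:expo} gives $\nu_a\lsa1+a\ell_a$ with overwhelming probability. The two inequalities yield $\ell_a\lsa T^2a$ and $\nu_a\lsa T^2a^2$. For $a=\lceil T\rceil$ we get $\nu_a<n_*$. Thus the restriction to the first $n_*$ filaments was void, and (a) follows.

The first part of (b) is \eqref{eq:CS} with $q=|U|/h^2$, summed over $h\le\delta$. For the second part, the number of births in a square $Q$ has compensator at most $(\alpha+\beta T)\cL(\Gamma_T\cap Q)$. We apply \eqref{eq:expo} to each square and sum.

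For (c), consider the filaments with length in $[3h,6h)$ that meet $Q$. They are born in $q\lesssim(1+\delta/h)^2$ squares of side $h$, and each contributes $\lesssim\min(h,\delta)$. By \eqref{eq:CS} they contribute $\lsa\delta\sqrt{n_T}$ in all.
\end{proof}

\section{Causality and crossing estimates}\label{sec:cross}

\begin{lemma}\label{lem:causal}
Let $\omega$ be a realization of the free system. Let $\omega'$ be obtained by adding a tip $\xi$, born by network-branching at $(s,p)$ with direction $\theta$, together with its descendants. Assume that $\omega'$ has the almost sure properties of Section \ref{sec:model}. Then $\xi$ belongs to the network of $\omega'$ if and only if its parent reaches $p$ in the network of $\omega$. In that case $\xi$ reaches $p+re_\theta$ if and only if
\[
p+r'e_\theta\notin\Gamma_{s+r'}(\omega)\qquad\text{for all }r'\in(0,r).
\]
\end{lemma}

\begin{proof}
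Let $\mathcal C=\{(t,x):t-s\ge|x-p|\}$. Whether a tip of the free system is present in the network at $(t,x)$ is decided by two things: whether its parent reached its birthplace, and whether a point of its path was visited before it got there. Both refer to space-time points from which $(t,x)$ can be reached at speed at most one. If $(t,x)$ is outside $\mathcal C$, so are these points, whereas $\xi$ and its descendants stay in $\mathcal C$. By induction over births and crossings in chronological order, the two networks agree outside $\mathcal C$.

The visit of the parent to $p$ takes place before time $s$, hence outside $\mathcal C$. So does any visit to $p+r'e_\theta$ before time $s+r'$. A visit by another tip exactly at time $s+r'$ is excluded for the tips of $\omega$ by the almost sure properties.
\end{proof}

We measure sets of oriented lines with the invariant measure $\dd\ell$ of Appendix \ref{app:lines}, and write $e_\ell$ for the direction of $\ell$.

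\begin{lemma}[Crossing estimate]\label{lem:cross}
Let $t\ge0$ and $0<w\le R$. Let $\cA$ be a set of oriented lines of finite measure $\mu$, and let $z(\ell)\in\ell$ be a target point for each $\ell\in\cA$. These data may be $\cF_t$-measurable. Assume that $\Gamma_t$ meets $\{z(\ell)-re_\ell:0<r\le R\}$ for every $\ell\in\cA$. Then
\[
\PP\big(z(\ell)\in\Gamma_{t+R+w}\text{ for some }\ell\in\cA\ \big|\ \cF_t\big)\gtrsim\min\big(\mu w,\ w^2/R^2\big).
\]
\end{lemma}

\begin{proof}
We may assume $\mu>0$. All expectations are conditional on $\cF_t$. Mark each network-branching of angle $\varphi$ independently with probability $b|\sin\varphi|/(\beta g(\varphi))$. By \eqref{eq:lines}, each filament emits marked tips along the lines that cross it with intensity $b\dd\ell\dd s$. Let $N$ be the number of marked tips born after $t$ which move along a line $\ell\in\cA$ and reach $z(\ell)$ during $[t+R,t+R+w]$.

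\emph{First moment.} We apply the Mecke formula to the offspring of each tip of the free system. It shows that $\EE N$ is the mean intensity of the marked births which would be counted in $N$ if they were added to the system. Adding a birth after time $t$ does not change $\cA$ or the targets.

Fix $\ell\in\cA$ and $u\in[t+R,t+R+w]$. The set of $r\in(0,R]$ such that $z(\ell)-re_\ell\in\Gamma_{u-r}$ is nonempty by assumption, and finite for almost every $\ell$. Let $r_*$ be its smallest element. For almost every $(\ell,u)$, a tip can be added at time $u-r_*>t$ at the point $z(\ell)-r_*e_\ell$, with direction $e_\ell$. By Lemma \ref{lem:causal} it reaches $z(\ell)$ at time $u$. For a given parent and a given line, the birth time and $u$ differ by a constant. Hence
\[
\EE N\ge b\mu w .
\]

\emph{Second moment.} A tip counted in $N$ and born at time $s$ must start from the last point of $\Gamma_s\cap\ell$ that precedes $z(\ell)$. Let $N'$ count the marked births of this kind during $(t,t+R+w]$, for $\ell\in\cA$. Almost every line of $\cA$ has exactly one such point at each time, so these births have constant intensity $b\mu$. Thus $N'$ is a Poisson variable of mean at most $2b\mu R$. Since $N\le N'$,
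\[
\EE N^2\le\EE N+\EE N'(N'-1)\le\EE N+(2b\mu R)^2 .
\]
We conclude with $\PP(N>0)\ge(\EE N)^2/\EE N^2\ge\big((b\mu w)^{-1}+4R^2/w^2\big)^{-1}$.
\end{proof}

\section{Propagation of the front}\label{sec:front}

\subsection{Reaching a target}
Fix $z\in\RR^2$ and let $D(t)=\dist(z,\Gamma_t)$. This function is continuous and nonincreasing. A bounded time interval splits into finitely many intervals on each of which $D$ is either constant or equal to the distance from $z$ to one active tip. In the second case the line of that tip passes at distance $D\sqrt{1-D'^2}$ from $z$.

\begin{lemma}\label{lem:leader}
If $D'(t_0)\le-v$ for some $v\in(0,1)$, then $D(t_0+D(t_0))\le D(t_0)\sqrt{1-v^2}$.
\end{lemma}

\begin{proof}
Let $m=D(t_0)\sqrt{1-v^2}$. Let $[t_0,t_1)$ be the largest interval on which $D>m$ and the right derivative satisfies
\begin{equation}\label{eq:leader}
D'\le-\sqrt{1-m^2/D^2}.
\end{equation}
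This inequality says that the nearest tip approaches $z$ along a line that passes within $m$ of $z$. It gives $(\sqrt{D^2-m^2})'\le-1$, so $t_1\le t_0+D(t_0)$.

Suppose that $D(t_1)>m$. Since $D(t)>D(t_1)$ for all $t<t_1$, the tip that realizes $D$ just before $t_1$ is, at time $t_1$, at a point never visited before. It is not stopped there. So the right derivative of $D$ at $t_1$ is at most the left derivative. Then \eqref{eq:leader} holds at $t_1$, and hence for a short time afterwards. This contradicts the definition of $t_1$, and therefore $D(t_1)=m$.
\end{proof}

\begin{proposition}\label{prop:front}
Let $\Delta=7T^{7/8}$. With overwhelming probability, $\dist(z,\Gamma_{|z|+\Delta})\le\Delta$ for all $|z|\le2T$.
\end{proposition}

\begin{proof}
Fix $z\in\ZZ^2$ with $|z|\le2T+1$. Set $R=T^{1/4}$ and $t_j=1+j(R+1)$. Suppose that $D(t_j)\ge R$. Let $y$ be a point of $\Gamma_{t_j}$ nearest to $z$, and $e=(z-y)/|z-y|$. The network is connected and has diameter at least one. So it contains a path in $\overline B(y,1/2)$ from $y$ to a point $y'$ with $|y-y'|=1/2$.

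Let $\cA$ be the set of lines that separate $y$ from $y'$ and whose direction makes an angle at most $1/R$ with $e$. These lines meet the path, and $\mu\gtrsim R^{-2}$ by \eqref{eq:lines}. Let $z(\ell)$ be the projection of $y$ on $\ell$, translated by $(R-1)e_\ell$. Then $|z(\ell)-(y+Re)|\le3$. By Lemma \ref{lem:cross} with $w=1$,
\[
\PP\big(D(t_{j+1})\le D(t_j)-R+3\ \big|\ \cF_{t_j}\big)\gtrsim R^{-2}.
\]
When this event occurs, $D'\le-(1-4/R)$ at some time in $[t_j,t_{j+1}]$.

We make $\lceil R^2\log^2T\rceil$ trials, which take a time less than $T^{7/8}$. With overwhelming probability either $D$ falls below $R$ or one trial succeeds. Since $D\le|z|$, Lemma \ref{lem:leader} gives
\[
D(|z|+T^{7/8})\le\max\big(R,\ |z|\sqrt{8/R}\big)\le6T^{7/8}.
\]
A union bound over $z$ ends the proof.
\end{proof}

\subsection{No long segment stays empty}
For $a>0$ we put $\delta_a=(\log^2T)/a$.

\begin{proposition}\label{prop:segments}
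With probability $1-O(T^{-4})$ the following holds. For all $x$ and all $a\ge T^{9/10}/10$ with $|x|+a\le T$, every closed segment of length $\delta_a$ contained in $B(x,1)$ meets $\Gamma_{|x|+a}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the network is seen under a positive angle.} Let $W=10^4\Delta$. Let $E_x$ be the event that $\Gamma_{|x|+2W}\cap B(x,12W)$ has a connected subset whose convex hull is seen from every point of $B(x,3)$ under an angle at least $c$. We claim that, for a small absolute constant $c$, the event of Proposition \ref{prop:front} implies $E_x$ for all $|x|\le T$.

If $|x|<10W$, we take the set $\Gamma_{W+\Delta}$. It contains $0$, the point $We_{\pi/4}$ and a point within $\Delta$ of $We_{3\pi/4}$. So its convex hull contains a disc of radius $W/10$.

If $|x|\ge10W$, let $z=x+Wx^\perp/|x|$ and let $y\in\Gamma_{|z|+\Delta}$ be within $\Delta$ of $z$. The path from $0$ to $y$ along the ancestors has length at most $|y|+2\Delta$. Let $y'$ be its last point at distance $W$ from $y$. Then $|y'|+W\le|y|+2\Delta$, and so
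\[
(y-y')\cdot\frac{y}{|y|}\ge|y|-|y'|\ge W-2\Delta .
\]
Thus $(y-y')/W$ is within $0.02$ of $y/|y|$, which is within $0.11$ of $x/|x|$. Use the frame with origin $x$, axes along $x$ and $x^\perp$, and unit $W$. In this frame $y$ is within $10^{-4}$ of $(0,1)$ and $y'$ is within $0.15$ of $(-1,1)$. The part of the path between $y'$ and $y$ is the required set.

\emph{Step 2: fixed segments.} Let $I\subset B(x,3)$ be a fixed segment with $\cL(I)\ge\delta_a/20$. Suppose that $t\ge|x|+2W$, that $E_x$ holds and that $\Gamma_t\cap I=\emptyset$. A line that meets the convex hull of a connected set meets the set itself. By \eqref{eq:lines}, the oriented lines that meet the set of Step 1 and then cross $I$ have measure $\gtrsim\cL(I)$. Apply Lemma \ref{lem:cross} with $z(\ell)$ the crossing point and $R=w=20W$. It shows that $I$ is hit by time $t+40W$ with conditional probability $\gtrsim\min(1,W\delta_a)$.

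There is room for $\gtrsim a/W$ such trials before time $|x|+a/2$. They all fail with probability at most $\exp(-c'\min(a/W,\log^2T))$, and $a/W\gtrsim T^{1/40}$. We take a union bound over $x\in\ZZ^2$, over integers $a$, and over segments with endpoints in $\eta^5\ZZ^2$. We obtain that, with overwhelming probability, for all $x$ and $a$ as in the statement,
\begin{equation}\label{eq:rect}
\text{every rectangle of size $(\delta_a/10)\times\eta^4$ in $B(x,2)$ meets $\Gamma_{|x|+a-1}$.}
\end{equation}

\emph{Step 3: all segments.} Assume \eqref{eq:rect} and the event of Proposition \ref{prop:apriori}. Let $t=|x|+a$, and suppose that a segment $I\subset B(x,1)$ of length $\delta_a$ misses $\Gamma_t$. Choose a subsegment $I'$ of length $\delta_a/10$, at distance at least $\delta_a/10$ from the ends of $I$ and from the origin. Call a filament \emph{flat} if its angle with $I$ is less than $\eta/2$. By (G1) there is at most one flat filament.

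Consider one of the two rectangles with base $I'$ and height $\eta^4$. It contains a point $q\in\Gamma_{t-1}$. If the filament of $q$ is not flat, follow it towards $I$. At time $t$ it ends before reaching $I$, at a point $q'$ with $|q-q'|\lesssim\eta^3$. This end is not the origin. It is not an active tip either, because $q$ was visited by time $t-1$. So $q'$ is a T-junction on a second filament.

If the second filament were not flat, we could follow it towards $I$ in the same way. We would reach a T-junction $q''\ne q'$ on a third filament, with $|q'-q''|\lesssim\eta^3$. By (G1) the triangle formed by the three lines would have diameter $\lesssim\eta^2$, contradicting (G2).

Hence the flat filament has a point within $O(\eta^3)$ of $I'$, on the side of the chosen rectangle. This holds for both sides. So the flat filament crosses $I$, a contradiction.
\end{proof}

We denote by $G_T$ the intersection of the events of Propositions \ref{prop:apriori} and \ref{prop:segments}. Its probability is $1-O(T^{-4})$.

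\begin{corollary}\label{cor:small}
On $G_T$ the following holds for $a\ge T^{9/10}/10$ and $t\le T$.
\begin{enumerate}[\rm(a)]
\item If a tip is active at a space-time point $(t,x)$ of age at least $a+1$, then its filament has length at most $\delta_a$.
\item Suppose that $t-|x|\ge a$, that $x\notin\Gamma_t$, and that at time $t$ the disc $\overline B(x,2\delta_a)$ contains neither an active tip nor the origin. Then the face of $x$ is a convex polygon of diameter at most $\delta_a$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (a) failed, the interior of the filament would contain a segment of length $\delta_a$ in $B(x,1)$, traced after time $|x|+a$. This segment meets $\Gamma_{|x|+a}$, so the tip would have been stopped on it.

For (b), let $V$ be the component of $x$ in $B(x,2\delta_a)\setminus\Gamma_t$. All ends of filaments in this disc are T-junctions. Hence all interior angles of $V$ are at most $\pi$, and $V$ is convex. It contains no segment of length $\delta_a$. So its diameter is at most $\delta_a$, it does not reach the boundary of the disc, and it is the face of $x$.
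\end{proof}

\subsection{Size of the faces}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By the Borel--Cantelli lemma, $G_T$ holds for all large integers $T$. Let $T=\lceil t\rceil$. Take $x\notin\Gamma_t$ with $|x|\le t-t^{9/10}$, and set $a=(t-|x|)/3$. Let $\delta$ be the power of two in $[\delta_a,2\delta_a)$.

Consider the tips that are active in $\overline B(x,2\delta_a)$ at some time of $[t-a,t]$. By Corollary \ref{cor:small}(a) their filaments have length at most $\delta$. So they are born in a union $U$ of a bounded number of $\delta$-squares. Proposition \ref{prop:apriori}(b) and (c) give $n(U)\lsa\delta T^3$. By (b) again, the total length of these filaments is
\[
\lsa1+(\delta T)^{3/2}\lsa T^{3/20}.
\]
This bounds the time during which the disc contains an active tip, and it is less than $a$. Hence at some time of $[t-a,t]$ the disc contains no active tip. If $|x|>2\delta_a$, the face of $x$ then has diameter at most $\delta_a$ by Corollary \ref{cor:small}(b), and it can only shrink afterwards.

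If $|x|\le2\delta_a$, then $x\in B(0,r)$ with $r=9(\log^2T)/t$. The face of $x$ is either contained in this disc, or it contains a point of modulus $r$, to which the previous case applies.
\end{proof}

\section{Estimates on the cell division process}\label{sec:ideal}

We use two properties of the rates. First, by Hypothesis \ref{hyp} and \eqref{eq:lines}, a cell is cut along the oriented lines that meet it at rate at least $b\dd\ell$. So the cell $Z_t$ containing the origin can be constructed as follows. It is cut by every line of a Poisson process $\Pi$ of intensity $b\dd\ell\dd t$ that meets it, and by \emph{extra cuts} at the remaining rate. The lines of $\Pi$ that arrive during $(s,t]$ delimit a polygon around the origin. Let $R_{s,t}$ be the largest modulus of its vertices. Then $Z_t\subset B(0,R_{s,t})$, and $(t-s)R_{s,t}$ has a fixed law with an exponential tail (Appendix \ref{app:lines}).

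Second, let $P\subset B(0,R)$ be a cell. The rate of the cuts of $P$ that meet $B(0,\rho)$ is
\begin{equation}\label{eq:rate}
\lesssim\int_{\partial P}\min\Big(1,\frac\rho{|y|}\Big)\cL(\dd y)\lesssim\rho\Big(1+\log_+\frac R\rho\Big).
\end{equation}
Here we used that $g$ is bounded and that, by convexity, $\cL(\partial P\cap B(0,s))\le2\pi s$ for all $s$.

\begin{lemma}\label{lem:moments}
The following bounds are uniform in the initial cell $P$.
\begin{enumerate}[\rm(a)]
\item The probability that $Y^P_u$ meets a given disc of radius $\rho$ is $\lesssim(\rho u)^{1/2}$.
\item For each $r$, all moments of $N_r(Y^P_1)$ are bounded.
\item For each $r$ and all $u,v\in[0,1]$, the probability that $Y^P_u$ and $Y^P_v$ differ in $B(0,r)$ is at most $C_r|u-v|^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may assume that the disc meets $P$. After doubling its radius and translating, we may assume that it is centred at $0\in P$, and also that $\rho u\le1$. Until the disc is hit, only the cell $Z_t$ meets it. By \eqref{eq:rate} the probability is
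\[
\lesssim\int_0^u\rho\,\EE\Big[1+\log_+\frac{R_{0,t}}\rho\Big]\dd t\lesssim\rho u\Big(1+\log\frac1{\rho u}\Big)\lesssim(\rho u)^{1/2}.
\]

For (b), choose $\rho$ so that the bound in (a) is at most $1/4$ for $u=1$. After the first chord meeting a disc of radius $\rho$, two cells meet this disc, and they evolve independently. So the number of chords meeting the disc is dominated by the size of a Galton--Watson tree with two children with probability $1/4$ and none otherwise. This size has finite moments. It remains to cover $B(0,r)$ by finitely many such discs.

For (c), at time $u<v$ at most $1+N_r(Y^P_u)$ cells meet $B(0,r)$. We apply (a) to each of them and use (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ideal}]
Let $P$ and $P'$ be cells containing $B(0,R)$. We run the cells $Z_t$ and $Z'_t$ of the origin with the same process $\Pi$ and with conditionally independent extra cuts. Let $M$ be a large constant. Set $t_0=0$, and for $k\ge1$ set $t_k=M^k/R$ and $\rho_k=1/t_k$. Say that $k$ is \emph{open} if both cells contain $B(0,\rho_k)$ at time $t_{k-1}$.

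Suppose that $k$ is open, that $R_{t_{k-1},t_k}<\rho_k$, and that no extra cut meets $B(0,\rho_k)$ during $(t_{k-1},t_k]$. Then $Z_{t_k}=Z'_{t_k}$, orientations included, since both are the polygon formed by the lines of $\Pi$ that arrived in this interval. By \eqref{eq:rate}, given the past at time $t_{k-1}$, this has probability at least
\[
\EE\bigg[\mathbf 1_{\{R_{t_{k-1},t_k}<\rho_k\}}\exp\Big(-C\rho_k\int_{t_{k-1}}^{t_k}\Big(1+\log_+\frac{R_{t_{k-1},t}}{\rho_k}\Big)\dd t\Big)\bigg].
\]
The integral is almost surely finite. By scaling, the expectation is at least a constant $p=p(M)>0$.

Next we show that many indices are open. Let $X_j$ be the number of $k>j$ such that a cut of $Z$ or $Z'$ made during $(t_{j-1},t_j]$ meets $B(0,\rho_k)$. At most $X_1+\dots+X_K$ indices $k\le K$ fail to be open. By Lemma \ref{lem:moments}(a), given the past at time $t_{j-1}$, the event $X_j\ge n$ has probability at most $CM^{-n/2}$ for $n\ge1$. We fix $M$ so large that the conditional mean of $e^{X_j}$ is at most $e^{1/4}$. Then the probability that the two cells differ at all times $t_1,\dots,t_K$ is at most
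\[
e^{-K/4}+(1-p)^{K/2}.
\]

From the first $t_k$ at which they agree, we let the two processes evolve identically inside the common cell. Take $K=\lfloor\log(R/r)/(2\log M)\rfloor$, so that $rt_K\le(r/R)^{1/2}$. By Lemma \ref{lem:moments}(a), the disc $B(0,r)$ is hit before $t_K$ with probability $\lesssim(r/R)^{1/4}$. So the two processes agree in $B(0,r)$ at all times, outside an event of probability $\lesssim(r/R)^{\gamma_0}$ for some $\gamma_0>0$.

The laws of the restrictions to $B(0,r)$ therefore converge in total variation as $R\to\infty$, uniformly in $P$. The limits are consistent in $r$ and define $(Y_t)$. Since the limit does not depend on the choice of the cells, it is invariant under translations and rotations, and \eqref{eq:scaling} gives $Y_t\overset d=t^{-1}Y_1$. The bounds of Lemma \ref{lem:moments} and the tail bound on the cell of a given point pass to the limit. Hence the cells of $Y_1$ are bounded convex polygons.
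\end{proof}

\begin{corollary}\label{cor:mean}
Let $F$ be a local observable. For $u,v\in[0,1]$, $R\ge1$ and any cell $P\supset B(0,R)$,
\[
\EE F(Y^P_u)^2\lesssim1,\qquad\big|\EE F(Y^P_u)-\EE F(Y_v)\big|\lesssim R^{-\gamma_0/2}+|u-v|^{1/4}.
\]
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:ideal}, Lemma \ref{lem:moments}(b) and (c), and the Cauchy--Schwarz inequality.
\end{proof}

\section{Passage to the limit}\label{sec:limit}

In this section $a=T^{9/10}$ and $\delta=\delta_a$. We let $\rho$ be the power of two in $[T^{-19/20},2T^{-19/20})$.

\subsection{Coupling inside a face}
Call a face \emph{clean} if it is a convex polygon of diameter at most $\delta$ whose closure contains no active tip. Each of its sides lies on one filament, so it is a cell. Tips can neither enter nor leave it, and the births on its boundary that point into it are independent of all other births on the existing network. Hence, given $\cF_s$ for a stopping time $s$, the evolutions inside the clean faces of $\Gamma_s$ are independent.

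\begin{lemma}\label{lem:couple}
Let $P$ be a clean face at time $s\le T$. For large $T$, the evolution inside $P$ can be coupled with $Y^P$ so that $\Gamma_T\cap P=Y^P_{T-s}\cap P$ with conditional probability at least $1-T^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of chords of $Y^P_T$. Cover $P$ by discs of radius $1/T$. Then \eqref{eq:scaling} and Lemma \ref{lem:moments}(b) give $\EE\nu\lesssim(T\delta)^2$, so that
\[
\delta\,(1+\EE\nu)\lsa T^{-7/10}.
\]
Define a delayed version of $Y^P$ with the same cells, chords and waiting times. In this version each chord is traced at unit speed, and the two new cells start waiting only when it is complete.

The network in $P$ can be built so as to follow the delayed process until the first \emph{accident}, by which we mean a birth into a cell whose chord is being traced. In such a cell accidents occur at rate at most $\alpha+C\beta\delta$, during a time at most $\delta$. So an accident occurs before $T$ with probability $\lesssim\delta\,\EE\nu$.

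Each chord of $Y^P_{T-s}$ is completed in the delayed process with a delay of at most $\nu\delta$. This exceeds one with probability at most $\delta\,\EE\nu$. Finally, the total rate of cuts in $Y^P$ is $\lesssim\delta(1+\nu)$ up to time $T$. So a cut occurs during the last unit of time before $T-s$ with probability $\lesssim\delta(1+\EE\nu)$. Outside these three events the two sets agree.
\end{proof}

\subsection{The local limit}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We take $T=t$ and put
\[
\Phi(x)=f(x/T)\,F\big(T(\Gamma_T-x)\big),\qquad\overline\Phi(x)=f(x/T)\,\EE F\big(Y_{1-|x|/T}\big).
\]
We must show that $\big|\int_{B(0,T)}(\Phi-\overline\Phi)\big|\le T^{2-\gamma}$ with probability $1-O(T^{-2})$. Let $r$ be the range of $F$. For large $T$ we have $r/T<\rho$.

\emph{Step 1: starting times.} For integers $0\le k\le T/a-3$, let $A_k=\{ka\le|x|<(k+1)a\}$. Let $\sigma_k$ be the first time in $[(k+2)a,(k+3)a]$ at which there are at most $T^{11/5}$ active tips, and $\sigma_k=(k+3)a$ if there is no such time. On $G_T$ there is one, because the time integral of the number of active tips is $L_T\lsa T^3$. For $x\in A_k$ we have $a\le\sigma_k-|x|\le3a$.

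Let $\cP_k$ be the set of clean faces of $\Gamma_{\sigma_k}$ that meet $A_k$. Given $\cF_{\sigma_k}$, we perform the couplings of Lemma \ref{lem:couple} independently in these faces. A face is \emph{successful} if the two sets agree, and \emph{failed} otherwise. No independence between different values of $k$ is needed. For $P\in\cP_k$ let
\[
P^\circ=\{x\in P\cap A_k:\dist(x,\partial P)\ge\rho\}.
\]
Let $S'$ be the union of all these disjoint sets, and $S$ the union of those that come from successful faces.

\emph{Step 2: the main term.} For $P\in\cP_k$ set
\[
\xi_P=\mathbf 1_{\{P\text{ successful}\}}\int_{P^\circ}f(x/T)\,F\big(T(Y^P_{T-\sigma_k}-x)\big)\dd x .
\]
Then $\int_S\Phi=\sum_k\sum_{P\in\cP_k}\xi_P$. By \eqref{eq:scaling}, the pattern in the integral is the cell division process at time $1-\sigma_k/T$, started from a cell that contains $B(0,T\rho)$. Corollary \ref{cor:mean}, Lemma \ref{lem:couple} and the Cauchy--Schwarz inequality give, with $\gamma_1=\min(\gamma_0,1)/40$,
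\[
\EE[\xi_P\mid\cF_{\sigma_k}]=\int_{P^\circ}\overline\Phi+O(T^{-\gamma_1}|P^\circ|),\qquad
\EE[\xi_P^2\mid\cF_{\sigma_k}]\lesssim\delta^2|P| .
\]
The conditional variance of $\sum_{P\in\cP_k}\xi_P$ is thus $\lesssim\delta^2T^2\lsa T^{1/5}$. The same variance bound holds for the total area of the failed faces of $\cP_k$, whose conditional mean is $\lesssim T^{3/2}$. We apply Chebyshev's inequality with deviation $T^{3/2}$ and sum over the at most $T^{1/10}$ values of $k$. With probability $1-O(T^{-2})$,
\begin{equation}\label{eq:main}
\int_S\Phi=\int_{S'}\overline\Phi+O(T^{2-\gamma_1}),\qquad\sum_k\sum_{P\in\cP_k\text{ failed}}|P|\lesssim T^{8/5}.
\end{equation}
From now on we assume \eqref{eq:main} and $G_T$.

\emph{Step 3: the remaining set is small.} Let $E=B(0,T)\setminus S$, and let $U$ be the union of the $\rho$-squares within distance $2\rho$ of $E$. Near $A_k$, the filaments of $\Gamma_{\sigma_k}$ were born at age at most $4a$. By Corollary \ref{cor:small}(b), the set $U$ is therefore covered by the following sets:
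\begin{itemize}
\item the annulus $\{T-4a\le|x|\le T+1\}$, of area $\lesssim T^{19/10}$;
\item the discs of radius $3\delta$ around the origin and around the tips active at the times $\sigma_k$, of total area $\lsa T^{1/2}$;
\item the failed faces;
\item the $10\rho$-neighbourhood of the filaments born at age at most $4a$, whose area is $\lsa\rho T^2a+\rho^2T^2a^2$ by Proposition \ref{prop:apriori}(a).
\end{itemize}
Hence $|E|\le|U|\lsa T^{39/20}$.

\emph{Step 4: the remaining set carries few filaments.} Let $N(x)$ be the number of filaments of $\Gamma_T$ that meet $B(x,r/T)$. We have $|\Phi|\lesssim1+N$ and $|\overline\Phi|\lesssim1$. A filament of length $l$ contributes $\lesssim l/T+1/T^2$ to $\int N$.

Let $a_1=2(\log^2T)/\rho$. By Proposition \ref{prop:apriori}(a), the filaments born at age at most $a_1$ contribute $\lsa Ta_1+a_1^2\lsa T^{39/20}$. By Corollary \ref{cor:small}(a), all the other filaments have length at most $\rho$. Those that contribute to $\int_EN$ are thus born in $U$.

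Let $U'$ be the union of the $\rho$-squares within distance $\rho$ of $U$, so that $|U'|\lesssim|U|$. By Proposition \ref{prop:apriori}(b), the filaments of length at most $\rho$ born in $U'$ have total length
\[
\lsa1+\sqrt{|U'|\,n_T}\lsa T^{3-1/40}.
\]
It follows that $\cL(\Gamma_T\cap U)\lsa T^2a_1+T^{3-1/40}\lsa T^{3-1/40}$. The second bound of Proposition \ref{prop:apriori}(b) then gives $n(U)\lsa T^{4-1/40}$. Altogether
\[
\int_E\big(|\Phi|+|\overline\Phi|\big)\lsa T^{2-1/40}.
\]
Since $B(0,T)\setminus S'\subset E$, this and \eqref{eq:main} prove the theorem with $\gamma=\gamma_1/2$.
\end{proof}

\subsection{Length, loops and faces}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
(i) Take $F(A)=\cL(A\cap\DD)/\pi$, for which $\EE F(Y_u)=\beta\kappa u$. By Fubini's theorem,
\[
\int_\DD f(x)F\big(t(\Gamma_t-tx)\big)\dd x=\frac1{t^3}\int_{\Gamma_t}f_t(y/t)\,\cL(\dd y),
\]
where $f_t(x)$ is the average of $f\mathbf 1_\DD$ over $B(x,t^{-2})$. We have $f_t(y/t)=f(y/t)+O(t^{-2})$ unless $|y|>t-1/t$. The part of the network in that annulus belongs to filaments born at age at most one. On $G_t$ its length is at most $t^2$ times a power of $\log t$.

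Theorem \ref{thm:local} and the Borel--Cantelli lemma now give (i) along the integers. The case $f=1$ shows that $L_{n+1}-L_n=O(n^{3-\gamma})$, and the result extends to real $t$.

(ii) The counting process $n_t$ has compensator $\alpha L_t+\beta\int_0^tL_s\dd s$. By (i) this is equivalent to $\frac\pi{12}\beta^2\kappa t^4$, and hence so is $n_t$. Moreover $H_t$ is the number of stopped tips. At some time of $[t-1,t]$ at most $L_t$ tips are active. Therefore $n_{t-1}-L_t\le H_t\le n_t$.

(iii) Let $\psi$ be a bounded continuous function on compact sets, and let $r>0$. Define $F(A)$ as the sum of $\psi(\overline P-c(P))/\pi$ over the faces $P$ of $A$ with diameter at most $r$ and centroid in $\DD$. It depends only on $A\cap B(0,r+2)$. By Euler's formula, $N$ non-crossing segments enclose at most $2N$ faces. So $F$ is a local observable.

Let $\lambda\in(0,\infty)$ be the mean number of cells of $Y_1$ per unit area, and let $\mathsf C$ be its typical cell, centred at its centroid. Then $Y_u$ has $\lambda u^2$ cells per unit area and typical cell $\mathsf C/u$. Put $\psi_r=\psi\,\mathbf 1_{\{\operatorname{diam}\le r\}}$. Arguing as in (i), we obtain, in probability,
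\[
\frac1{t^4}\sum_Pf\Big(\frac{c(P)}t\Big)\psi_r\big(t(\overline P-c(P))\big)\longrightarrow
\lambda\int_\DD f(x)(1-|x|)^2\,\EE\,\psi_r\Big(\frac{\mathsf C}{1-|x|}\Big)\dd x,
\]
where the sum is over the bounded faces of $\Gamma_t$. The perimeters of the faces add up to at most $2L_t$. So at most $tL_t/r=O(t^4/r)$ of them have diameter larger than $r/t$. We may therefore let $r\to\infty$ and replace $\psi_r$ by $\psi$. Dividing by the case $f=\psi=1$ and applying the continuous map $(x,K)\mapsto(x,(1-|x|)K)$ gives (iii), since $\int_\DD(1-|x|)^2\dd x=\pi/6$.
\end{proof}

\appendix

\section{Reminder on random lines}\label{app:lines}

An oriented line is given by its direction $\theta\in[0,2\pi)$ and its signed distance $y$ to the origin. The measure $\dd\ell=\dd\theta\dd y$ is invariant under rigid motions, and $\int\cL(\ell\cap P)\dd\ell=2\pi|P|$. The lines that cross a segment can be parametrized by the arclength $r$ of the crossing point and the angle $\varphi$ with the segment. Then
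\begin{equation}\label{eq:lines}
\dd\ell=|\sin\varphi|\dd r\dd\varphi .
\end{equation}
The integral of $|\sin\varphi|$ over an interval of length $\varepsilon\le1$ is $\gtrsim\varepsilon^2$.

Consider a Poisson process of lines with intensity $u\dd\ell$, and the polygon that it delimits around the origin. Divide the circle of radius $s$ into eight equal arcs. If the polygon reaches this circle, then one of the arcs is separated from the origin by no line of the process. The separating lines have measure $\gtrsim s$. So this event has probability at most $8e^{-cus}$.

\section{Toolbox on point processes}\label{app:point}

We use the following classical facts; see \cite{LP,Bremaud}.

\emph{Mecke formula.} If $\Pi$ is a Poisson process with $\sigma$-finite intensity $\Lambda$ and $H\ge0$ is measurable, then
\[
\EE\sum_{\xi\in\Pi}H(\xi,\Pi)=\int\EE H(\xi,\Pi\cup\{\xi\})\,\Lambda(\dd\xi).
\]
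In Lemma \ref{lem:cross}, $\Pi$ is the offspring of one tip of the free system, each child being marked by its descendants. The rest of the free system is held fixed.

\emph{Counting processes.} Let $N$ be a counting process with unit jumps, started from zero, with continuous compensator $A$. If $A_t=ct$, then $N$ is a Poisson process. If $A_t\to\infty$, then $N_t/A_t\to1$ almost surely. The process $\exp(N_t-(e-1)A_t)$ is a supermartingale, and hence
\begin{equation}\label{eq:expo}
\PP(N_t>2A_t+x)\le e^{-x}.
\end{equation}
The same bound holds in discrete time, when $N$ is a sum of indicators and $A$ is the sum of their conditional probabilities given the past. This follows from $1+(e-1)p\le e^{(e-1)p}$.

\end{document}
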